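\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{discussion}{Discussion}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}

\begin{document}

\title[Time Changes of Explosive Diffusions]{A Short Proof of the Time-Change Theorem for Explosive Multidimensional Diffusions}
\author{Claude}
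\date{Autonomous unpublished manuscript}
\keywords{multidimensional diffusion, martingale problem, random time change, explosion, perpetual integral, maximal inequality}

\begin{abstract}
Consider a multidimensional diffusion \(X\) with locally bounded Borel coefficients \(\fa\) and \(\fb\) and explosion time \(\theta\), and a Borel function \(\ff>0\) which is locally bounded away from zero and infinity. Criens proved that \(\int_0^\theta \ff(X_s)ds\) is distributed as the explosion time of a diffusion with coefficients \(\ff^{-1}\fa\) and \(\ff^{-1}\fb\), and that the two martingale problems are equivalent as regards existence and uniqueness. We give a short proof of this theorem in its full generality. Its probabilistic part consists of one application of optional stopping and one of Doob's maximal inequality.
\end{abstract}

\maketitle

\section{Introduction}
Consider the law \(P\) of a diffusion \(X\) in \(\R^d\) with diffusion coefficient \(\fa\), drift \(\fb\) and explosion time \(\theta\). For a positive function \(\ff\) we are interested in the perpetual integral
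\[
\zeta \triangleq \int_0^\theta \ff(X_s)ds.
\]
Such integrals govern changes of measure. If \(Q\) is obtained by adding \(\fa\fc\) to the drift and \(\ff=\langle \fc,\fa\fc\rangle\), then, under well-posedness and local boundedness assumptions, \(P\ll Q\) means that \(\zeta\) is \(P\)-a.s.\ finite and \(P\perp Q\) means that it is \(P\)-a.s.\ infinite, see \cite{BP,CG,Criens}.

Random time changes have been used to study \(\zeta\) in \cite{KSY} for one-dimensional diffusions and in \cite{Kuhn} for Feller processes. The main theorem of Criens \cite[Theorem 2.2]{Criens} holds in every dimension and requires no continuity, ellipticity, uniqueness or non-explosion. It states that the process \(Y\), which is \(X\) run with the clock \(\int_0^\cdot \ff(X_s)ds\), is a diffusion with coefficients \(\ff^{-1}\fa\) and \(\ff^{-1}\fb\) and explosion time \(\zeta\). Absolute continuity and singularity can therefore be decided by tests for explosion.

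The delicate point is the continuity of \(Y\) at \(\zeta\). When \(\theta=\infty\) and \(\zeta<\infty\), an infinite time interval is compressed into a finite one, and one has to show that \(Y\) tends to infinity rather than oscillates. In \cite[Lemma 4.1]{Criens} this is done first, following \cite[Lemma IV.2.1]{IW}. The path is decomposed into crossings of annuli, and the duration of each crossing is estimated by means of regular conditional probabilities and the Dambis, Dubins--Schwarz theorem. The martingale problem for \(Y\) is verified afterwards, with two localizations and an augmented filtration.

In this note we reverse the order. As long as \(X\) stays in a ball, the inverse clock is a bounded stopping time. Hence the martingale property of the stopped test processes of \(Y\) is immediate, and it needs no information about \(Y\) near \(\zeta\). For a test function with compact support these continuous martingales converge boundedly to the unstopped test process. By Doob's inequality the limit is continuous, and so is \(Y\). No crossing times, stochastic calculus or martingale convergence theorems are involved.

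We now indicate what is borrowed. The theorem and the processes \(Y\) and \(U\) below are due to Criens, and our references are to the arXiv version of \cite{Criens} from May 2020. Transferring martingales by optional stopping is the classical approach to time changes, see \cite[Chapter 6]{EK}. It is also classical to derive path regularity in the one-point compactification from the martingales attached to test functions, see \cite[Section 4.3]{EK}, and see \cite{Darling} for a related convergence theorem on manifolds. The closest work besides \cite{Criens} is that of Gradinaru and Haugomat \cite[Section 3.1]{GH}. For operators with values in the continuous functions and for continuous rates, they prove that stopped martingale problems are stable under time change. They also obtain quasi-left continuity of the solutions, using a uniform estimate along stopping times, and they note that the stopping can be removed by dominated convergence when the test function vanishes at infinity and its image is bounded. We use this last step, too. Finally, our use of Doob's inequality is the textbook proof that continuous martingales form a closed subspace of the \(L^2\)-bounded ones, see \cite[Section IV.1]{RY}. Our contribution is the observation that, after the time change, this argument replaces the whole analysis at the explosion time.

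Section \ref{sec: MR} contains the setting and the statement, and Section \ref{sec: pf} contains the proof.

\section{Main Result}\label{sec: MR}
We write \(\R^d_\Delta=\R^d\cup\{\Delta\}\) for the one-point compactification and put \(\|\Delta\|\triangleq\infty\). Real functions on \(\R^d\) are given the value \(0\) at \(\Delta\). The path space \(\Omega\) consists of the continuous maps \(\R_+\to\R^d_\Delta\) which stay at \(\Delta\) once they have reached it. It carries the coordinate process \(X\), the \(\sigma\)-fields \(\cF\triangleq\sigma(X_s,s\geq0)\) and \(\cF^o_t\triangleq\sigma(X_s,s\leq t)\), and the filtration \(\F=(\cF_t)_{t\geq 0}\) with \(\cF_t\triangleq\bigcap_{r>t}\cF^o_r\). The stopping times
\[
\theta_n\triangleq\inf(t\geq0\colon\|X_t\|\geq n),\quad n\in\N,
\]
increase to the explosion time \(\theta\triangleq\inf(t\geq0\colon X_t=\Delta)\).

Let \(\fb\) and \(\fa\) be Borel functions on \(\R^d\) with values in \(\R^d\) and in the symmetric non-negative definite \(d\times d\) matrices, respectively. There is one standing assumption:
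\begin{enumerate}
\item[(S)] \(\fa\) and \(\fb\) are bounded on bounded sets.
\end{enumerate}
For \(h\in C^2(\R^d)\) we set \(\K h\triangleq\langle\nabla h,\fb\rangle+\frac12\operatorname{tr}(\nabla^2h\,\fa)\) and
\[
M^h_t\triangleq h(X_t)-\int_0^t\K h(X_s)ds,\quad t<\theta.
\]

\begin{definition}\label{def: MP}
Let \(x_0\in\R^d\). A solution to the martingale problem MP \((\fa,\fb,x_0)\) is a probability measure \(P\) on \((\Omega,\cF)\) with \(P(X_0=x_0)=1\) under which \(M^h_{\cdot\wedge\theta_n}\) is an \(\F\)-martingale for all \(h\in C^2(\R^d)\) and \(n\in\N\).
\end{definition}

\begin{theorem}[{Criens \cite[Theorem 2.2]{Criens}}]\label{theo: tc}
Suppose that the Borel function \(\ff\colon\R^d\to(0,\infty)\) and its reciprocal \(\ff^{-1}\) are locally bounded. Then there are right-continuous measurable processes \(Y\) and \(U\) with values in \(\R^d_\Delta\), depending only on \(\ff\), such that for each \(x_0\in\R^d\) each solution \(P\) to the MP \((\fa,\fb,x_0)\) has the following properties:
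\begin{enumerate}
\item[\textup{(i)}] \(P\)-almost all paths of \(Y\) are continuous.
\item[\textup{(ii)}] \(U\circ Y=X\) holds \(P\)-a.s.
\item[\textup{(iii)}] The law \(P^\circ\triangleq P\circ Y^{-1}\) is a solution to the MP \((\ff^{-1}\fa,\ff^{-1}\fb,x_0)\).
\item[\textup{(iv)}] The law of \(\int_0^\theta\ff(X_s)ds\) under \(P\) and the law of \(\theta\) under \(P^\circ\) coincide on \([0,\infty]\).
\end{enumerate}
Moreover, \(P\mapsto P^\circ\) is a bijection between the sets of solutions to the MPs \((\fa,\fb,x_0)\) and \((\ff^{-1}\fa,\ff^{-1}\fb,x_0)\). In particular, existence or uniqueness for one of them is equivalent to the same property for the other.
\end{theorem}

\begin{remark}
In (ii) and (iii) we regard \(Y\) as a map into \(\Omega\), defined on the set \(\{Y\in\Omega\}\). We will see that this set belongs to \(\cF\) and has probability one.
\end{remark}

\section{Proof of Theorem \ref{theo: tc}}\label{sec: pf}
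We use two facts about a right-continuous martingale \(M\), see \cite[Theorem 2.2.13, Corollary 2.2.17]{EK}. Neither requires a complete filtration.
\begin{enumerate}
\item[(OS)] \(E[M_\sigma|\cF_\rho]=M_{\sigma\wedge\rho}\) for all stopping times \(\sigma\) and \(\rho\) with \(\sigma\) bounded.
\item[(D)] \(E[\sup_{s\leq t}M_s^2]\leq4E[M_t^2]\) for all \(t\geq0\).
\end{enumerate}

We begin with the construction, which involves no probability. With the convention \(X_\infty\triangleq\Delta\), set
\[
T_u\triangleq\int_0^{u\wedge\theta}\ff(X_r)dr,\qquad\zeta\triangleq T_\infty,\qquad L_t\triangleq\inf(u\geq0\colon T_u>t),\qquad Y_t\triangleq X_{L_t}.
\]
Define \(U\) in the same way as \(Y\), with \(\ff^{-1}\) in place of \(\ff\).

The clock \(T\) is an increasing homeomorphism from \([0,\theta)\) onto \([0,\zeta)\) with inverse \(L\), and \(L_t=\infty\) for \(t\geq\zeta\). Therefore
\begin{equation}\label{eq: path}
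Y_{T_u}=X_u\ \text{ for }u<\theta,\qquad Y_t=\Delta\iff t\geq\zeta.
\end{equation}
So \(Y\) is right-continuous, its only possible discontinuity is at \(\zeta\), and
\[
\{Y\in\Omega\}=\{\zeta=\infty\}\cup\{X_u\to\Delta\text{ as }u\to\infty\}\in\cF.
\]
Since \(\{L_t<u\}=\{T_u>t\}\in\cF^o_u\), each \(L_t\) is an \(\F\)-stopping time, and \(Y\) is adapted to \(\G\triangleq(\cG_t)_{t\geq0}\), where \(\cG_t\triangleq\cF_{L_t}\). Being right-continuous, \(Y\) is measurable, and the same holds for \(U\).

For locally bounded Borel \(\fg\), the substitution \(s=T_r\) gives
\begin{equation}\label{eq: subst}
\int_0^{T_u}(\ff^{-1}\fg)(Y_s)ds=\int_0^u\fg(X_r)dr,\quad u<\theta.
\end{equation}
Take \(\fg=1\). Along the path \(Y\), the clock defining \(U\) then shows the value \(u\) at time \(T_u\), and its terminal value is \(\theta\). Together with \eqref{eq: path} for \(Y\) and for \(U\), this yields
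\begin{equation}\label{eq: inverse}
U\circ Y=X\quad\text{and}\quad\theta\circ Y=\zeta\qquad\text{on }\{Y\in\Omega\}.
\end{equation}
Thus (ii) and (iv) will follow from (i).

Now fix a solution \(P\) to the MP \((\fa,\fb,x_0)\), and discard the constant path \(\Delta\), which is a null set in \(\cF_0\). Let \(\tau_n\triangleq T_{\theta_n}\), so that \(\tau_n\nearrow\zeta\), and let \(c_n\triangleq\inf_{\|x\|\leq n}\ff(x)>0\). Then
\begin{equation}\label{eq: lower}
T_u\geq c_nu,\quad u\leq\theta_n.
\end{equation}
By the continuity of \(X\), either \(\theta_n<\theta\) or \(\theta_n=\theta=\infty\). In the second case \(\tau_n=\infty\) by \eqref{eq: lower}. In both cases \eqref{eq: path} shows that
\begin{equation}\label{eq: exit}
\tau_n=\inf(t\geq0\colon\|Y_t\|\geq n),\qquad\|Y_{\tau_n}\|\geq n\ \text{ if }\tau_n<\infty.
\end{equation}
For \(h\in C^2(\R^d)\) we set
\begin{equation}\label{eq: N}
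N^h_t\triangleq h(Y_t)-\int_0^t(\ff^{-1}\K h)(Y_s)ds,\quad t<\zeta.
\end{equation}

\begin{lemma}\label{lem: mart}
For all \(h\in C^2(\R^d)\) and \(n\in\N\), the process \(N^h_{\cdot\wedge\tau_n}\) is a continuous \(\G\)-martingale.
\end{lemma}
\begin{proof}
The stopping time \(\sigma_t\triangleq L_t\wedge\theta_n\) satisfies \(T_{\sigma_t}=t\wedge\tau_n\). By \eqref{eq: lower} it is bounded by \(t/c_n\), and in particular \(\sigma_t<\theta\). Hence \eqref{eq: path} and \eqref{eq: subst} give \(N^h_{t\wedge\tau_n}=M^h_{\sigma_t}\). For \(s\leq t\), we apply (OS) to \(M^h_{\cdot\wedge\theta_n}\) and obtain
\[
E[M^h_{\sigma_t}|\cG_s]=M^h_{\sigma_t\wedge L_s}=M^h_{\sigma_s}.
\]
The paths are continuous because \(t\wedge\tau_n<\zeta\) for all \(t\geq0\).
\end{proof}

The next lemma is part (i) of the theorem.

\begin{lemma}\label{lem: cont}
\(P(Y\in\Omega)=1\).
\end{lemma}

\begin{discussion}
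The claim fails for individual paths. Take \(d=1\) and \(\ff(x)=e^{-|x|}\). Let \(X\), for \(k=1,2,\dots\), rest at \(k\) for one unit of time and then travel via \(0\) to \(k+1\) in time \(2^{-k}\). Then \(\zeta<\infty\) and \(Y\) has no left limit at \(\zeta\). Even for this path, however, \(Y_{\tau_n}\to\Delta\), by the very definition of the exit times. Doob's inequality upgrades convergence along \((\tau_n)_{n\in\N}\) to almost sure continuity.
\end{discussion}

\begin{proof}
Let \(h\in C^2(\R^d)\) have compact support. Then \(\ff^{-1}\K h\) is bounded, so the formula \eqref{eq: N} defines \(N_t\triangleq N^h_t\) for all \(t\geq0\). The process \(N\) is right-continuous and bounded by a constant on each finite time interval. For every \(t\geq0\) we have, path by path,
\[
N_{t\wedge\tau_n}\to N_t\quad\text{as }n\to\infty.
\]
Indeed, if \(t<\zeta\), then \(t\wedge\tau_n=t\) for large \(n\). If \(t\geq\zeta\), then \(h(Y_{\tau_n})=0=h(Y_t)\) for large \(n\) by \eqref{eq: exit}, and the integrals converge because the integrand vanishes on \([\zeta,\infty)\).

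By Lemma \ref{lem: mart} and bounded convergence, \(N\) is a \(\G\)-martingale. By (D) and bounded convergence,
\[
E\Big[\sup_{s\leq t}|N_s-N_{s\wedge\tau_n}|^2\Big]\leq4E\big[|N_t-N_{t\wedge\tau_n}|^2\big]\to0.
\]
Along a subsequence, \(N\) is thus a.s.\ the uniform limit on \([0,t]\) of continuous processes. Consequently \(N\), and with it \(h(Y)\), is a.s.\ continuous on \(\R_+\).

For each \(m\in\N\) choose such a function \(h_m\) which equals \(1\) on \(\{\|x\|\leq m\}\). Almost surely on \(\{\zeta<\infty\}\) we have \(h_m(Y_t)\to h_m(\Delta)=0\) as \(t\nearrow\zeta\), for all \(m\). This forces \(\|Y_t\|\to\infty\), so \(Y\) is continuous at \(\zeta\).
\end{proof}

Part (iii) is now Lemma \ref{lem: mart} read on the path space. Since \(Y_0=X_0\), we have \(P^\circ(X_0=x_0)=1\). Fix \(h\) and \(n\), and let \(M^\circ\) be the stopped process from Definition \ref{def: MP} for the coefficients \(\ff^{-1}\fa\) and \(\ff^{-1}\fb\). By \eqref{eq: exit}, we have \(M^\circ\circ Y=N^h_{\cdot\wedge\tau_n}\) on \(\{Y\in\Omega\}\). Let \(s<r<t\) and \(A\in\cF_s\subseteq\cF^o_r\). On \(\{Y\in\Omega\}\), the event \(\{Y\in A\}\) agrees with an event in \(\sigma(Y_v,v\leq r)\subseteq\cG_r\). Hence
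\[
E^{P^\circ}\big[(M^\circ_t-M^\circ_r)\mathbb{I}_A\big]=E^P\big[(N^h_{t\wedge\tau_n}-N^h_{r\wedge\tau_n})\mathbb{I}_{\{Y\in A\}}\big]=0.
\]
The process \(M^\circ\) is continuous and \(P^\circ\)-a.s.\ bounded by a constant on \([0,t]\). Letting \(r\searrow s\) shows that it is an \(\F\)-martingale under \(P^\circ\), which proves (iii).

It remains to prove the last assertion. The triple \((\ff^{-1}\fa,\ff^{-1}\fb,\ff^{-1})\) satisfies the same assumptions as \((\fa,\fb,\ff)\), and passing to it interchanges \(Y\) and \(U\). By (iii), the maps \(P\mapsto P\circ Y^{-1}\) and \(P'\mapsto P'\circ U^{-1}\) send the two sets of solutions into each other, and by (ii) they are mutually inverse. \qed

\end{document}
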